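# The sharp dimension for isolated singularities of the boundary Yamabe equation with umbilic boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao constructed singular solutions of the scalar-flat boundary Yamabe equation that violate the critical upper bound, for metrics with totally geodesic boundary in dimensions $n\ge35$. We determine the exact range. Incomplete examples exist if and only if $n\ge26$, and complete examples exist if and only if $n\ge27$.

## 1. Introduction

Let $g$ be a smooth metric on the closed half-ball $\overline{\mathcal B_1^+}\subset\mathbb R^n$, with flat face $B_1$. Put $L_g=\Delta_g-\frac{n-2}{4(n-1)}R_g$ and $B_g=\partial_\nu+\frac{n-2}2h_g$, where $h_g$ is the mean curvature. We study positive solutions, smooth away from $0$, of

$$L_gu=0\ \text{ in }\mathcal B_1^+,\qquad B_gu=(n-2)u^{p}\ \text{ on }B_1\setminus\{0\},\qquad p=\tfrac n{n-2}.\tag{1}$$

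Call $u$ *complete* if every curve tending to $0$ has infinite length for $u^{4/(n-2)}g$. The critical upper bound is

$$u(x)\le C|x|^{-(n-2)/2}\quad\text{near }0.\tag{2}$$

**Previous results.** Liao [L1] proved (2) for all metrics when $n\le17$, and for complete solutions when $n=18$. In [L2, Theorem 1.1] he showed that these ranges are sharp for general metrics. For totally geodesic boundary he obtained counterexamples only when $n\ge35$.

Gong, Kim, Musso and Wei [G1, G2] showed that, for umbilic boundary, compactness of smooth solutions first fails at $n=22$. Their profiles have degree eight, so inserting them into Liao's construction again requires $n\ge35$. Their positivity results, combined with the criterion in [L1], point to (2) for umbilic boundary when $n\le21$. We include a proof in that range but do not count it as new. To our knowledge, dimensions $22\le n\le34$ were open. The interior problem was settled in [H1, H2].

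**Theorem 1.**

1. Suppose $B_1$ is umbilic. If $3\le n\le25$, every positive solution of (1) satisfies (2). If $n=26$, every complete solution does.
2. For every $n\ge26$ there are a smooth metric with totally geodesic boundary and an incomplete solution such that $|x|^{(n-2)/2}u$ has upper limit $\infty$ and lower limit $0$ as $x\to0$ in $B_1$.
3. For every $n\ge27$ there are a smooth metric with totally geodesic boundary and a complete solution $u\ge c|x|^{-(n-2)/2}$ for which that upper limit is $\infty$.

By [L1, Theorem 1.2], in case 1 the singularity is either removable or asymptotic to a Fowler solution.

We use the following results.

- **(A)** Part 1 holds for $n\le17$ [L1, Theorem 1.1]. Parts 2 and 3 hold for $n\ge35$ [L2, Theorem 1.1].
- **(B)** [L1, §2.1] If (2) fails, there are boundary points $x_k\to0$ and scales $\varepsilon_k=o(|x_k|)$ such that $\varepsilon_k^{(n-2)/2}u(\varepsilon_k\,\cdot)$, in Fermi coordinates at $x_k$, converges in $C^2_{\rm loc}$ to the bubble $U$ of §2.
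- **(C)** [L2, Propositions 3.1 and 4.3] Let $H$ be a tangential trace-free polynomial tensor with $n>4\deg H+2$. Suppose the reduced energy $\mathcal C(H;\cdot)$ of §2 has a nondegenerate critical point with negative value. Then solutions with the behavior in parts 2 and 3 exist for smooth metrics $\exp(\sum_j\mu_j\chi_jH((x-p_j)/\lambda_j))$. Here the $p_j$ are boundary points and the $\chi_j$ are disjointly supported cutoffs.

The new ingredients are a positivity theorem for umbilic jets of degree at most five (§3), a degree-six profile that works from $n=26$ on (§4), and a fixed-point construction for $n=26$, where (C) does not apply (§7). Two steps are finite evaluations of explicit rational expressions. Their values are recorded in Tables 1 and 2, with error less than one unit in the last digit.

## 2. The quadratic form

From now on $n\ge18$. Write

$$m=n-1,\quad x=(y,t)\in\mathbb R^m\times[0,\infty),\quad \Gamma=\{t=0\},\quad z=|y|^2,\quad D=z+(1+t)^2 .$$

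The symbol $\nabla$ denotes the gradient in $y$, and $\partial$ the full gradient. The bubbles are $U=D^{-(n-2)/2}$ and $U_\theta=s^{-(n-2)/2}U((x-\xi)/s)$, where $\theta=(s,\xi)$. Put $\theta_*=(1,0)$. A *tensor* is a symmetric trace-free $m\times m$ matrix of polynomials in $(y,t)$ of degree at most six.

We recall the linear theory from [L1, §2.1] and [L2, §2]. Let

$$J_g(v)=\tfrac12\int\Big(|\partial v|_g^2+\tfrac{n-2}{4(n-1)}R_gv^2\Big)dV_g+\int_\Gamma\Big(\tfrac{n-2}4h_gv^2-\tfrac{n-2}{p+1}v_+^{p+1}\Big)d\sigma_g .$$

Its first variation in $g$ vanishes at $(\delta,U_\theta)$. Put $Q=J_\delta''(U)$. Under the Cayley map to the unit ball $\mathbb B$, the forms $Q(Uv)$ and $\int U^2|\partial v|^2$ become the same positive multiple of $\int_{\mathbb B}|\partial v|^2-\int_{\partial\mathbb B}v^2$ and $\int_{\mathbb B}|\partial v|^2$. Thus $U$ gives the only negative direction of $Q$, and the kernel is spanned by the derivatives $\partial_\theta U_\theta$ at $\theta_*$.

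The reduced energy of the path $e^{\mu H}$ is $\mathcal C(H;\theta)=J_2(H)-\frac12Q(\psi_H)$. Here $J_2$ is the coefficient of $\mu^2$ in the energy of $U_\theta$, and $\psi_H$ is the first-order correction of the bubble. One has $\mathcal C(H;s,\xi)=\mathcal C(H(\xi+s\,\cdot);\theta_*)$.

Define $G$ by $\mathcal C=-\frac{n-2}{32(n-1)}G$, and omit $\theta$ when $\theta=\theta_*$. Put $\mathsf dH=\operatorname{div}H-2(n-2)Hy/D$. Formulas (2.3), (2.10) and (2.11) of [L2] give, after completing a square,

$$G=G_0+\mathcal R,\qquad G_0=G_\partial-Y,\qquad G_\partial=\int D^{2-n}|\partial H|^2,$$

$$Y=\int D^{2-n}\Big(2|\mathsf dH|^2+8(n-2)\frac{|Hy|^2}{D^2}\Big)=\int D^{2-n}\Big(2\,\partial_iH_{jk}\,\partial_jH_{ik}+4(n-2)\frac{|H|^2}D\Big),\tag{3}$$

$$\mathcal R=\tfrac{n-2}{n-1}\int S\,Q^{-1}S,\qquad S=D^{n/2}\partial_i\partial_j(D^{1-n}H_{ij}).$$

The second form of $Y$ follows by two tangential integrations by parts. We also write $G_t=\int D^{2-n}|\partial_tH|^2$. With $E=x\cdot\partial$, the central object is

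$$q(H)=G(H,EH)=\tfrac12\,\partial_sG(H;s,0)\big|_{s=1}.$$

**Lemma 2.** We have $0\le\mathcal R\le\frac{n+2}{n-1}Y$. If $S=P(y)\phi(z,t)$ with $P$ harmonic and homogeneous of degree $\ell\ge2$, then $\mathcal R\le\frac{\ell}{2(\ell-1)}Y$.

*Proof.* We have $\int S\,D^{-n/2}R=\int D^{1-n}H_{ij}\partial_{ij}R$. Since $H$ is trace-free, $S$ annihilates $U$ and $\ker Q$. Therefore

$$\mathcal R=\tfrac{n-2}{n-1}\sup_R\Big(2\int D^{1-n}H_{ij}\partial_{ij}R-Q(D^{-n/2}R)\Big)\ge0,\tag{4}$$

where $v=R/D$ has no boundary harmonics of degree $0$ or $1$ on $\mathbb B$. For such $v$ we have $Q(Uv)\ge\frac12\int U^2|\partial v|^2$. The integral in (4) equals $-\int D^{2-n}(\mathsf dH-4Hy/D)\cdot\nabla v$. By Cauchy–Schwarz,

$$\mathcal R\le\tfrac{2(n-2)}{n-1}\Big(\tfrac12+\tfrac2{n-2}\Big)Y=\tfrac{n+2}{n-1}Y.$$

In the second case we may take $R=P\rho(z,t)$. Then

$$Q(D^{-n/2}R)=\int D^{-n}\Big(|\partial R|^2-\frac{2nR^2}D\Big)=\int D^{-n}\Big(P^2|\partial\rho|^2+\frac{2n(\ell-1)R^2}{D}\Big),$$

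so $\int D^{-n}|\partial R|^2\le\frac\ell{\ell-1}Q$. The integral in (4) also equals $-\int D^{1-n}(\mathsf dH-2Hy/D)\cdot\nabla R$. Cauchy–Schwarz gives the second bound. ∎

Normalize Lebesgue measure in §§2–4 so that $\int_\Gamma D^{2-n}=1$. Put $\pi_i=\prod_{l=0}^{i-1}(m+2l)(n-4-2l)$. Beta integrals give

$$\int D^{2-n}z^it^j=\pi_i\,j!\,\frac{(n-5-2i-j)!}{(n-4)!},\qquad 2(n-2)\int D^{1-n}z^it^j=\frac{\pi_i\,j!}{n-2-2i}\,\frac{(n-3-2i-j)!}{(n-4)!}.\tag{5}$$

## 3. Positivity up to degree five

### 3.1 Normal form

For a vector field $X$ on $\mathbb R^m$ let $\mathcal LX=\nabla X+\nabla X^T-\frac2m(\operatorname{div}X)I$. Write $a\odot b=a\otimes b+b\otimes a$.

Let $P$, $V$, $W$ denote a function, a vector field and a tensor whose entries are harmonic and homogeneous of degree $\ell$ in $y$. We require $V$ and $W$ to be divergence-free, with $y\cdot V=0$ and $Wy=0$. By the decomposition into tensor spherical harmonics [RO], all tensors are generated over $\mathbb R[z,t]$ by three families:

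- *scalar sectors:* $T_0=\nabla^2P$, $\ T_1=\mathcal L(Py)$, $\ T_2=P\,(y\otimes y-\frac zmI)$;
- *vector sectors:* $\mathcal LV$ and $y\odot V$;
- *tensor sectors:* $W$.

All our forms are $O(m)$-invariant. By Schur's lemma different sectors are orthogonal, and in each sector it suffices to fix one generator $P$, $V$ or $W$. For $\phi=\phi(z)$,

$$\begin{gathered}T_0y=(\ell-1)\nabla P,\qquad T_1y=z\nabla P+\ell(1-\tfrac2m)Py,\qquad T_2y=(1-\tfrac1m)zPy,\\ \mathcal L(\phi\nabla P)=2\phi T_0+2\phi'T_1,\quad \mathcal L(\phi Py)=\phi T_1+4\phi'T_2,\quad \mathcal L(\phi V)=\phi\mathcal LV+2\phi'\,y\odot V.\end{gathered}\tag{6}$$

The following tensors have harmonic entries, of degrees $\ell-2$, $\ell$ and $\ell+2$:

$$K_0=T_0,\qquad K_1=T_1-\frac{2zT_0}{m+2\ell-4},\qquad K_2=T_2-\frac{zT_1}{m+2\ell}+\frac{z^2T_0}{(m+2\ell)(m+2\ell-2)}.$$

Let $\mathcal N^0$ be the span of the $K_2$ with $\ell\ge2$, the $z^i\,y\odot V$ with $\ell\ge2$, and the $z^iW$. By (6), every $t$-independent tensor of degree at most five lies in $\mathcal N^0+\operatorname{im}\mathcal L$. Indeed, $zT_1\equiv-4T_2$ and $z^2T_0\equiv8T_2$ modulo $\operatorname{im}\mathcal L$, so $K_2$ is congruent to a positive multiple of $T_2$.

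Put $d_n=4$ for $18\le n\le21$ and $d_n=5$ for $22\le n\le26$. Define

$$\mathcal N=\{H:\ \deg H\le d_n,\ \ H|_{t=0}\in\mathcal N^0,\ \ \partial_tH|_{t=0}=0\}.$$

**Proposition 3.** For $18\le n\le26$, the form $q$ is positive definite on $\mathcal N$.

The proof avoids computing the nonlocal term $\mathcal R$. For $c>0$,

$$4c\,q(H)=G((c+E)H)-G((c-E)H),\tag{7}$$

and Lemma 2 bounds both terms by local integrals. Integration by parts in (3) gives

$$G_0(H,K)=G_t(H,K)+\int D^{2-n}\langle\mathcal A'H,K\rangle+2(n-2)\int D^{1-n}\langle\mathcal AH,K\rangle,\tag{8}$$

where $\mathcal A'H=-\Delta_yH+\mathcal L\operatorname{div}H$ and $\mathcal AH=y\cdot\nabla H-\mathcal L(Hy)$.

### 3.2 Scalar sectors

For $d_n=5$ the scalar sectors have the following ordered bases. For $d_n=4$, delete the elements of degree five.

| $\ell$ | basis |
|---|---|
| 0 | $t^2K_2,\ t^3K_2$ |
| 1 | $t^2K_1,\ t^3K_1,\ t^4K_1;\ \ t^2K_2;\ \ t^2zK_1$ |
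| 2 | $t^2K_0,\dots,t^5K_0;\ \ t^2K_1,\ t^3K_1;\ \ t^2zK_0,\ t^3zK_0;\ \ K_2$ |
| 3 | $t^2K_0,\ t^3K_0,\ t^4K_0;\ \ t^2K_1;\ \ t^2zK_0;\ \ K_2$ |
| 4 | $t^2K_0,\ t^3K_0$ |
| 5 | $t^2K_0$ |

By (6), $\mathcal AK_i\equiv\beta_iK_i$ modulo multiples of $z$, where

$$\beta_0=-\ell,\qquad \beta_1=-2+\frac{2\ell}m+\frac{4(\ell-1)}{m+2\ell-4},\qquad \beta_2=\ell-2+\frac{4(\ell+1)}{m+2\ell}.$$

Let $H=f(t)K_i$, $e=\deg K_i$ and $\mathsf X=2(n-2)\int D^{1-n}|H|^2$. Then

$$G_0=G_t+\beta_i\mathsf X,\qquad G_\partial=G_t+e\mathsf X.\tag{9}$$

**Step 1: one or two basis elements.** Put $M=n-2-2e$. By (5), $\mathsf X=\frac3MG_t$ for $f=t^2$. For $f=\alpha t^2+\alpha't^3$, the difference $\frac{10}{3M}G_t-\mathsf X$ is a positive multiple of $\alpha^2$. Also by (5), the squared $G_t$-cosine between $t^2K_i$ and $t^3K_i$ is less than $3/4$.

The two-element cases are $e=1$ with $18\le n\le21$, and $e=2$ with $22\le n\le26$. In these cases $\beta_i\ge-e-2$. Lemma 2 and (9) give $\frac27G_t\le G\le2G_t$ in the first case and $\frac16G_t\le G\le2G_t$ in the second. Take $c=e+3$. Then $G_t((c+E)H)\ge\frac14(2e+5)^2G_t((c-E)H)$. Since $\frac27\cdot\frac{49}4>2$ and $\frac16\cdot\frac{81}4>2$, identity (7) gives $q>0$.

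In the one-element cases we only need $G>0$. For $\ell=0$, (9) gives $G_0>0$. For $\ell=4,5$, take $R$ to be a multiple of $P$ in (4). This gives

$$\frac G{G_t}\ge1-\frac{3\ell}M\Big(1-\frac{(M-3)(M-4)}{6(M-1)(M-2)}\Big)\ge1-\frac{15}{14}\cdot\frac9{10}>0 .$$

**Step 2: the element $K_2$ for $\ell=2,3$.** Its entries are harmonic, of higher degree in $y$ than those of the other basis elements. By (8), it is orthogonal to them for both $G_0$ and $G_\partial$. We shall use $c=3$ for $\ell=2$, and $c=5$ for $\ell=1,3$.

For $\ell=2$ we have $49G_0(K_2)>G_\partial(K_2)$, because $G_0/G_\partial=3/(m+4)$. For $\ell=3$ we have $G_0(K_2)>0$ and $(5-E)K_2=0$. So $K_2$ contributes a separate positive term to the lower bound below, and we omit it.

**Step 3: the remaining blocks.** Let $(K,K')=(K_0,K_1)$ for $\ell=2,3$, and $(K,K')=(K_1,K_2)$ for $\ell=1$. Let $-a$ and $-a'$ be their numbers $\beta_i$. Put

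$$e=\deg K,\qquad k=m+2e,\qquad N=n-6-2e,\qquad \omega=\frac1{k(N+2)}.$$

By (6),

$$\mathcal A(zT_0)=(2-\ell)zT_0-2(\ell-1)T_1,\qquad \mathcal A(zT_1)=-azT_1-4(1-\tfrac2m)T_2\quad(\ell=1).$$

Write $\mathcal A(zK)=-\frac b2zK+\gamma K'$, and let $\kappa^2=(k+2)\gamma^2\|K'\|^2/\|K\|^2$, with norms in $L^2(S^{m-1})$. Using $\|\nabla P\|^2=\ell(m+2\ell-2)\|P\|^2$, we find

$$b=2(\ell-2)+\frac{8(\ell-1)}k,\qquad \kappa^2=8(\ell-1)(m-2)\Big(\frac{k+2}{k^2}+\frac\ell{mk}\Big)\qquad(\ell=2,3),$$

$$b=2a+\frac{8(m-2)}{mk},\qquad \kappa^2=\frac{8(m-2)^2(m+4)}{m(m+2)^2}\qquad(\ell=1).$$

Take $F_1=K$, $F_2=\omega zK$, and let $F_3$ be a suitable multiple of $K'$. Suppose $t^jF_r$ and $t^{j'}F_{r'}$ have degrees $d$ and $d'$, and put $J=j+j'$. By (5) and (8), their $G_0$-pairing is a fixed positive multiple of

$$(n-3-d-d')!\,\big\{jj'(J-2)!\,\mathsf M_{rr'}-J!\,\mathsf Z_{rr'}\big\},$$

$$\mathsf M=\begin{pmatrix}1&1&0\\1&(k+2)N\omega&0\\0&0&N\omega\end{pmatrix},\qquad \mathsf Z=\begin{pmatrix}\frac a{N+4}&\frac a{N+2}&0\\ \frac a{N+2}&\frac a{N+2}+b\omega&\kappa\omega\\0&\kappa\omega&a'\omega\end{pmatrix}.$$

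Here $\mathcal A'(zK)$ is a multiple of $K$, whose coefficient is determined by the symmetry of (8).

On the range of $c-E$, Lemma 2 bounds $G$ above by the same expression with $-\mathsf Z$ replaced by a matrix $\mathsf N$:

- For $\ell=2$ we have $G\le G_\partial$, so $\mathsf N=\operatorname{diag}(0,4\omega,2\omega)$.
- For $\ell=3$ the range is spanned by $t^2K$ and $t^3K$. There $G\le G_\partial-\frac14Y=G_t$, so $\mathsf N=0$.
- For $\ell=1$ the range has the same form. There $G\le G_t+\frac32\mathsf X$, so $\mathsf N=\operatorname{diag}(\frac{3}{2(n-4)},0,0)$.

By (7), it remains to prove positivity of the matrix

$$(n-3-d-d')!\Big\{(d+d')jj'(J-2)!\,\mathsf M_{rr'}-\frac{J!}{2c}\big[(c+d)(c+d')\mathsf Z_{rr'}+(c-d)(c-d')\mathsf N_{rr'}\big]\Big\}.\tag{10}$$

Increasing $b$ or $a'$ subtracts a nonnegative form. So does replacing $(a,b)$ by $(a+\epsilon,b+2\epsilon)$, which subtracts $\epsilon\mathsf X$ on the $F_1,F_2$ components. Positivity for one value of $\kappa^2$ implies it for all smaller values, by convexity and the symmetry $F_3\mapsto-F_3$. We may therefore use

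$$(a,b,a',\kappa^2)=(2,\tfrac92,1,9),\quad(2,\tfrac12,2,9),\quad(3,3,\tfrac32,17)\qquad\text{for }\ell=1,2,3.$$

Perform Gaussian elimination on (10) in the listed order. The diagonal entries for $t^2K$ and $t^2K'$ are positive by inspection, and are themselves pivots. Table 1 gives every other pivot as a percentage of the corresponding diagonal entry, which is positive.

**Table 1.**

| $n$ | $\ell=2$ | $\ell=1$ | $\ell=3$ |
|---|---|---|---|
| 18 | 32.0, 13.2, 6.9 | Step 1 | Step 1 |
| 19 | 31.2, 12.4, 8.1 | Step 1 | Step 1 |
| 20 | 30.4, 11.7, 8.4 | Step 1 | Step 1 |
| 21 | 29.8, 11.1, 8.1 | Step 1 | Step 1 |
| 22 | 29.3, 10.6, 4.7, 34.5, 7.1, 2.8 | 32.4, 12.5, 7.9 | 36.4, 14.2, 2.6 |
| 23 | 28.8, 10.2, 4.4, 33.6, 6.5, 2.3 | 31.7, 11.9, 7.9 | 35.3, 13.4, 4.9 |
| 24 | 28.4, 9.8, 4.1, 32.9, 5.9, 1.7 | 31.1, 11.4, 7.8 | 34.3, 12.7, 6.1 |
| 25 | 28.1, 9.5, 3.9, 32.3, 5.3, 1.0 | 30.7, 11.0, 7.5 | 33.5, 12.2, 6.7 |
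| 26 | 27.7, 9.3, 3.7, 31.7, 4.6, 0.33 | 30.2, 10.6, 7.2 | 32.8, 11.7, 6.9 |

All pivots are positive, so $q>0$ on the scalar sectors.

### 3.3 Vector and tensor sectors

Here $S=0$ by equivariance, so $G=G_0$. Put $I_i(\phi)=\int D^{2-n}z^i\phi^2$.

For $H=fW$ we have $Y=0$. Thus $G$ is a positive multiple of

$$I_\ell(f_t)+I_{\ell-1}(2zf_z+\ell f)+\ell(\ell+m-2)I_{\ell-1}(f).$$

For $H=f\mathcal LV+h\,y\odot V$, note that $\mathcal A$ and $\mathcal A'$ annihilate $\mathcal L(fV)$. Put $\Sigma=z\mathcal LV-(\ell-1)y\odot V$. Then $\Sigma y=0$, and

$$\mathcal A(h\,y\odot V)=-h\Sigma,\qquad \mathcal A'(h\,y\odot V)=(m+\ell-1)h\mathcal LV+2h_z\Sigma.$$

Hence (8) gives

$$G=c_1I_{\ell-1}(f_t)+c_2I_{\ell-1}\big((\ell-1)f_t+zh_t\big)+c_3I_\ell(h-2f_z).$$

All three constants are positive for $\ell\ge2$. For $\ell=1$ only $c_2I_2(h_t)$ remains.

In both sectors the squares vanish simultaneously on $\mathcal N$ only when $H=0$. In $I_i$, a monomial $\phi$ corresponds to the degree $d=i+1+\deg\phi$ of $H$. So we must show that $I_i(\phi,(E+i+1)\phi)>0$. Apart from spaces involving a single degree, four spaces occur:

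$$I_2:\{t,t^2\},\qquad I_1:\{t,t^2,t^3,tz\},\qquad I_1:\{1,t^2,t^3,z\},\qquad I_2:\{1,t^2,z\}.$$

The first case follows from the cosine bound in Step 1, as does the second when $d_n=4$. When $d_n=5$, the second follows from (10) for $\ell=1$. Indeed, on the $F_1,F_2$ components the terms with $\mathsf Z$ and $\mathsf N$ subtract nonnegative forms, so they can be dropped.

In the last two cases, replace $z$ by $z\pi_i/\pi_{i+1}$. The matrix becomes a multiple of $(d+d')(n-3-d-d')!\,J!$, where $J$ is the total power of $t$, except that the last diagonal entry carries a factor $1-\epsilon$ with

$$\epsilon=\frac{8i+10}{(n-1+2i)(n-4-2i)}.$$

Thus $\epsilon<0.08$ for $i=1$, and $\epsilon<0.125$ for $i=2$. First replace $(n-3-d-d')!$ by $(23-d-d')!/13!$. The successive pivots then exceed

$$7\cdot10^7,\ \ 34000,\ \ 1300,\ \ 173-1680\epsilon\quad(i=1),\qquad 3\cdot10^5,\ \ 207,\ \ 1.7-10\epsilon\quad(i=2).$$

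These are positive. For $n<26$, the quotient of the two factorials is a positive multiple of $\int_0^1\tau^{n-3-d-d'}(1-\tau)^{25-n}d\tau$. This is a positive semidefinite kernel in $(d,d')$ with positive diagonal. The Schur product theorem completes the proof of Proposition 3. ∎

## 4. A profile of degree six

Let $A$ be a constant tensor with $|A|=1$, let $P=y^TAy$, and put

$$f_*=t^2\big[z^2-(16-32t+26t^2)z+34-100t+135t^2-100t^3+55t^4\big].$$

**Lemma 4.** We have $q(f_*A)<0$ for $26\le n\le34$. For $n=26$, $q(f_*A)<-2.5\cdot10^{-3}$.

*Proof.* Put $I=i+i'$ and $J=j+j'$. By (3) and (5),

$$G_0(z^it^jA,z^{i'}t^{j'}A)=\pi_I\frac{(n-3-2I-J)!}{(n-4)!}\Big\{jj'(J-2)!-\frac{J!}{n-2-2I}\Big[2-\frac{4ii'(m-2)}{m(m+2I-2)}\Big]\Big\}.\tag{11}$$

We compute $\mathcal R$ from a rational particular solution and a harmonic completion, as in [G1] and [L2, Appendix C]. Write $f=\sum D^if_i(t)$ and $s_i=\frac{(n-i)(n-1-i)}{n(n-1)}$. The source of $fA$ is

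$$S=4n(n-1)PD^{-(n+2)/2}\sum s_if_iD^i.$$

Define polynomials $\rho_i(t)$ and numbers $b_i$ by $\rho_{-1}=0$ and

$$2(n-2i)\big[(1+t)\rho_i'+(i+1)\rho_i\big]=2ns_if_i+\rho_{i-1}'',\qquad b_i=\rho_i'(0)+2(i+1)\rho_{i+1}(0).$$

Direct differentiation shows that $\psi=2(n-1)PD^{-n/2}\sum D^i\rho_i$ satisfies

$$-\Delta\psi=S,\qquad (\partial_\nu-n/D)\psi=-2(n-1)P\sum b_iD^{i-n/2}\ \text{ on }\Gamma.$$

Let $\varphi_j$ be the decaying harmonic function in this sector with $(\partial_\nu-n/D)\varphi_j=PD^{j-n/2}$. Put

$$\gamma_i=4(n-1)(n-2)\int_\Gamma P^2D^{i-n},\qquad \Lambda_{ij}=4(n-1)(n-2)\int_\Gamma PD^{i-n/2}\varphi_j.$$

Green's identity gives

$$\mathcal R(fA,\tilde fA)=\sum_{i,j}\Big[2n\gamma_{i+j-1}s_i\int_0^\infty\frac{f_i\tilde\rho_j\,dt}{(1+t)^{n-1-2i-2j}}+\gamma_{i+j}\rho_i(0)\tilde b_j+\Lambda_{ij}b_i\tilde b_j\Big].\tag{12}$$

Beta integrals give $\gamma_0=2$ and $\gamma_{i+1}=\frac{2(n-1-i)}{n-5-2i}\gamma_i$ for $i\ge-1$.

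On $\partial\mathbb B$, the Robin operator has eigenvalue $l-1$ in degree $l$. The Gegenbauer projection formula [L2, (B.2)] therefore gives

$$\Lambda_{ij}=\frac{2(n-3)(n-2)!}{n+1}\sum_{l\ge2}\frac{(2l+n-2)(l+n-1)!}{(l-1)!}\,\tau_i(l)\tau_j(l),$$

$$\tau_0=\frac{(l-1)!}{(l+n-2)!},\qquad \tau_{i+1}=\frac{2(l+i)(l+n-2-i)}{(i+2)(n-3-2i)}\tau_i.$$

For $j=0$, put $r=l+n-2-i$ and write

$$(2l+n-2)(l+n-1)=r(r-1)+(i+2)r+(l+i)r+(i+1)(l+i).$$

Each resulting series telescopes, by $\sum_{l\ge2}\frac{(l+a)!}{(l+b)!}=\frac{(a+2)!}{(b-a-1)(b+1)!}$. We obtain

$$\Lambda_{i0}=\frac{n\gamma_i}{n^2-1}\Big(n+1+\frac{n-1-i}{n-4-2i}\Big).$$

The recursion for $\tau_i$ determines the other entries:

$$(i+2)(n-3-2i)\Lambda_{i+1,j}-(j+2)(n-3-2j)\Lambda_{i,j+1}=2(i-j)(n-2-i-j)\Lambda_{ij}.$$

Finally,

$$\begin{aligned}f_*/t^2&=D^2-(18-28t+28t^2)D+51-96t+119t^2-76t^3+82t^4,\\ Ef_*/t^2&=6D^2-(76-136t+168t^2)D+138-308t+476t^2-324t^3+492t^4 .\end{aligned}$$

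Substituting $(f,\tilde f)=(Ef_*,f_*)$ in (11) and (12) gives the two summands of $q(f_*A)$.

**Table 2.**

| $n$ | 26 | 27 | 28 | 29 | 30 | 31 | 32 | 33 | 34 |
|---|---|---|---|---|---|---|---|---|---|
| $-10^3G_0$ | 0.96 | 3.41 | 4.62 | 5.18 | 5.37 | 5.36 | 5.22 | 5.01 | 4.76 |
| $-10^3\mathcal R$ | 1.58 | 1.49 | 1.36 | 1.22 | 1.08 | 0.96 | 0.84 | 0.74 | 0.66 |

Both summands are negative in every listed dimension. ∎

Formula (12) involves cancellation. At $n=26$, its integral terms total $-6.428207$ and its other terms total $6.426632$.

Dimension $26$ requires a profile whose top-degree part is invariant under a translation. This device is taken from Liao's construction in dimension $18$ [L2, §5].

**Proposition 5.** For $26\le n\le34$ there is a tensor $H=\sum_{d=2}^6H_d$, with $H_d$ homogeneous of degree $d$ and divisible by $t^2$, such that $\theta_*$ is a nondegenerate critical point of $\mathcal C(H;\cdot)$ with negative value. For $n=26$ we can also require $\mathbf v\cdot\nabla H_6=0$ for some unit vector $\mathbf v\in\mathbb R^m$.

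*Proof.* First let $n=26$. Put $z_{\mathbf v}=z-(\mathbf v\cdot y)^2$ and

$$\phi=t^2\big(\tfrac{225}{208}z_{\mathbf v}^2-z^2\big)-26t^4\big(\tfrac{25}{24}z_{\mathbf v}-z\big)=\big(\tfrac{325}{12}t^4-\tfrac{225}{116}t^2z\big)P_2+\tfrac{225}{208}t^2P_4 .$$

Here $P_j$ is the harmonic part of $(\mathbf v\cdot y)^j$. The degree-six part of $f_*+\phi$ is invariant along $\mathbf v$.

The mean squares of $P_2$ and $P_4$ on the unit sphere are $\frac{16}{5625}$ and less than $3.2\cdot10^{-5}$, respectively. Hence (5) gives

$$\int D^{-24}|\partial\phi|^2<2.3\cdot10^{-4},\qquad 96\int D^{-25}\phi^2<5\cdot10^{-5}.$$

By Lemma 2 and (3), $G(\phi A)\le G_\partial+\frac3{25}Y<3\cdot10^{-4}$. The average of $\phi$ over $\mathbf v$ is zero. So the average of $q((f_*+\phi)A)$ is at most $q(f_*A)+6\cdot3\cdot10^{-4}<0$. Fix $\mathbf v$ for which this value is negative.

For general $n$, let $\mathcal V$ be the space of tensors that are divisible by $t^2$ and even in $y$. If $n=26$, also impose $\mathbf v\cdot\nabla H_6=0$. We have found $H\in\mathcal V$ with $q(H)<0$ and $H_2=34t^2A$. The function $s\mapsto G(H;s,0)$ initially increases from zero, and it decreases at $s=1$. Rescaling at its first positive critical point shows that $\{q=0,\ G>0\}\subset\mathcal V$ is nonempty. By evenness, $\theta_*$ is critical for every element of this set.

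We finish with a variant of the genericity argument in [L2, Lemma 4.1]. The form $q$ is indefinite on $\mathcal V$ and has rank at least three. Hence the set above is Zariski dense in the irreducible complex quadric $\{q=0\}$. It suffices to find one complex point of this quadric with $\det D^2_\theta G\ne0$.

Take $H=t^2(z+\tau)A+\tau't^2A'$, where $A'\neq0$ is orthogonal to $A$ and $\tau$ is large. Choose $\tau'\in\mathbb C$ so that $q(H)=0$. The Hessian is block diagonal. Its $\xi$-block is $4\tau G(t^2A)I+O(1)$. Using $q(H)=0$, its $s$-entry is $24\tau G(t^2zA,t^2A)+32G(t^2zA)$. By (11) and Lemma 2, both $G(t^2A)$ and $G(t^2zA)$ are positive. So both blocks are invertible for large $\tau$. ∎

## 5. One bubble

Call $g=e^h$ on $\overline{\mathbb R^n_+}$ *$\eta$-flat* if $h$ is smooth, supported in $\{|x|\le4\}$, and $\|h\|_{C^7}\le\eta$. A *blow-up* of $g$ is $g(x_0+\lambda\,\cdot)$, where $x_0\in B_1$ and $0<\lambda\le1$. In this section $g$ is a blow-up of an $\eta$-flat metric with $\eta$ small. Boundary integrals use $d\sigma_g$.

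Let $\mathcal Gf$ be the decaying solution of $L_gu=0$, $B_gu=(n-2)f$. The operator $\mathcal G$ is symmetric on $\Gamma$, and its kernel is $(1+O(\eta))c_n|x-x'|^{2-n}$. This is the standard parametrix estimate for the $\eta$-flat metric, and it is invariant under rescaling.

Choose $\zeta_0,\dots,\zeta_m\in C_c^\infty(\Gamma)$, with span independent of $\theta$, such that $\int\zeta_\alpha\,\partial_{\theta_\beta}U_\theta\,dy=\delta_{\alpha\beta}$ for $\theta$ near $\theta_*$. Here $\theta_0=s$. Use the norm $\|w/U\|_{L^\infty(\Gamma)}$.

In the flat case, $w\mapsto w-\mathcal G(pU^{p-1}w)$ is the identity minus a compact operator, as one sees on $\partial\mathbb B$. Its kernel is $\ker Q$. The implicit function theorem therefore gives $W=W_\theta$ and $c(\theta)\in\mathbb R^n$, continuous in $\theta$ on a small closed ball $\Theta$ about $\theta_*$, such that

$$W=\mathcal G(W^p+c\cdot\zeta),\qquad\int(W-U_\theta)\zeta=0,\qquad|W-U_\theta|\le C\eta U.$$

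Elliptic estimates give $|\partial W|\le CU/(1+|x|)$. Consider the linear problem

$$w=\mathcal G(pW^{p-1}w+f+c'\cdot\zeta)+b,\qquad\int w\zeta=0.\tag{13}$$

For $b=0$ it has a unique solution $(w,c')$, and $\|w/U\|_\infty\le C\|\mathcal Gf/U\|_\infty$.

Similarly, given $|\phi|\le U^p$ and $a\in\mathbb R^n$ with $|a|\le1$, we can solve

$$Z=\mathcal G\Xi,\qquad \Xi=pW^{p-1}Z+\phi+c''\cdot\zeta,\qquad \int Z\zeta=a,$$

with $|Z|\le CU$ and $|\Xi|\le CU^p$. Pairing (13) with $\Xi$ gives

$$\int w\phi=\int fZ+c'\cdot a+\int b\,\Xi.\tag{14}$$

This holds whenever $U^pw$ and $Uf$ are integrable and $b$ is bounded. Consequently

$$\int U^p|w|+|c'|\le C\Big(\int U|f|+\|b\|_\infty\Big).\tag{15}$$

The next lemma is a form of the usual reduced-energy expansion [B, A].

**Lemma 6.** Let $e^{h_k}$ be blow-ups of $\eta$-flat metrics, and let $\mu_k\to0$. Suppose that $|\partial^ih_k|\le C\mu_k(1+|x|)^{6-i}$ for $i\le3$, and that $h_k/\mu_k$ converges in $C^3_{\rm loc}$ to a tensor $H$. Then, uniformly on $\Theta$, we have $W_{k,\theta}\to U_\theta$ in $C^1_{\rm loc}$ and

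$$(n-2)\mu_k^{-2}c_k(\theta)\to D_\theta\mathcal C(H;\theta).$$

*Proof.* Since $n>14$, the function $(1+|x|)^5U$ lies in $L^2$. Thus the energy-dual norm of $J'_{g_k}(U_\theta)$ is $O(\mu_k)$. By the Hardy and trace inequalities, the equation for $w_k=W_k-U_\theta$ is an $O(\eta)$ perturbation of the flat projected Jacobi equation. Hence $\|\partial w_k\|_2+|c_k|\le C\mu_k$. Local convergence follows from elliptic estimates. Every weak limit of $w_k/\mu_k$ equals $\psi_H$ modulo Jacobi fields.

Write $J(h,v)=J_{e^h}(v)$. Let $X$ be $\partial_{y_i}$ or $s^{-1}(x-\xi)\cdot\partial$. Put $\widehat X=X$ in the first case and $\widehat X=X+\frac{n-2}{2s}$ in the second, so that $\widehat XU_\theta=-\partial_{\theta_\alpha}U_\theta$. Translation and dilation invariance of $J$ give

$$-(n-2)\,c_k\cdot\int\zeta\,\widehat XW_k=\partial_hJ(h_k,W_k)[Xh_k].$$

Since $\partial_hJ(0,U_\theta)=0$, the right side equals

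$$\big(\partial_hJ(h_k,U_\theta)-\partial_hJ(0,U_\theta)\big)[Xh_k]+\big(\partial_hJ(h_k,W_k)-\partial_hJ(h_k,U_\theta)\big)[Xh_k].$$

Divide by $\mu_k^2$. The first term tends to $2J_2(H,XH)$ by dominated convergence. The second is a linear functional applied to $w_k/\mu_k$. By the pointwise bounds on $W_k$ and dominated convergence, this functional converges in the energy-dual norm. So the second term tends to $-Q(\psi_{XH},\psi_H)$, with $Q$ taken at $U_\theta$. The sum is $2\mathcal C(H,XH;\theta)=\partial_{\theta_\alpha}\mathcal C(H;\theta)$.

The same argument applies along any sequence $\theta_k\to\theta$, which gives uniformity. ∎

## 6. The upper bound

We prove part 1 of Theorem 1 for $18\le n\le26$, using the convexity and adjoint method of [H1, L1]. After a linear change of coordinates, a dilation and a cutoff, we may assume that $g(0)=\delta$ and that $g$ is $\eta'$-flat with $\eta'\ll\eta$. Equation (1) and umbilicity still hold on the unit half-ball.

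**Representation of $u$.** A point has zero capacity, so comparison with Green potentials shows that $u^p$ is integrable near $0$. By Bôcher's theorem, near $0$ the function $u$ is the sum of the potential of $u^p$, a regular solution, and a nonnegative multiple of the Green function with pole $0$. That multiple vanishes, because $|y|^{-n}$ is not locally integrable on $\Gamma$.

For small $r$, the function $u-\mathcal G(u^p\mathbf 1_{B_r})$ is a supersolution in $\mathcal B_{1/2}^+$ and is positive on $\{|x|=1/2\}$. It is therefore positive at $0$. Thus $v=u\mathbf 1_{B_r}$ satisfies

$$v=\mathcal G(v^p)+b\quad\text{on }\Gamma,$$

where $b$ is bounded, continuous at $0$, and $b(0)>0$.

**Normalization.** Suppose (2) fails, and take $x_k,\varepsilon_k$ from (B). Center the coordinates at $x_k$ and make the metric Euclidean there. We normalize the Taylor terms $h_d$ of $\log g$ successively for $d=1,\dots,6$.

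A coordinate change $x+X$ and a conformal factor $e^f$, with $X$ and $f$ homogeneous of degrees $d+1$ and $d$, change $h_d$ by $\partial X+\partial X^T+f\delta$. The new term $H_d$ is tangential and trace-free if $X=(X',X_n)$ satisfies

$$\partial_tX'=-\nabla X_n-(h_d)_{\cdot n},\qquad 2\partial_tX_n=-f-(h_d)_{nn},\qquad mf=-2\operatorname{div}X'-\sum_{i<n}(h_d)_{ii}.$$

This system is solved recursively in powers of $t$, with $X_n|_\Gamma=0$ and $X'|_\Gamma$ arbitrary. The latter freedom changes $H_d|_\Gamma$ by $\mathcal LX'$. We use it to arrange $H_d|_\Gamma\in\mathcal N^0$ for $d\le5$. Umbilicity then gives $\partial_tH_d|_\Gamma=0$. Hence $H_d\in\mathcal N$ for $d\le d_n$.

These changes have coefficients $O(\eta')$, so after cutting them off the metric is $\eta$-flat. By conformal covariance, the rescaled functions satisfy $v_k=\mathcal G(v_k^p)+b_k$, and $v_k\to U$ locally. The functions $\varepsilon_k^{-(n-2)/2}b_k$ are uniformly bounded and converge locally to $b(0)$.

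Put

$$\mu_k^2=\sum_{d\le d_n}\varepsilon_k^{2d}|H_d|^2+\varepsilon_k^{2d_n+2}.$$

Along a subsequence, Lemma 6 applies with some limit $H$.

**The balance inequality.** Choose $\theta_k\to\theta_*$ with $\int(v_k-U_{\theta_k})\zeta=0$. Then $w=v_k-W$ solves (13) with $c'=-c_k(\theta_k)$, $b=b_k$ and

$$f=f_k=v_k^p-W^p-pW^{p-1}w\ge0.$$

Use (14) with $\phi=0$ and $a=(1,0,\dots,0)$. It gives $c_{k,0}=\int f_kZ+\int b_k\Xi$.

On $\Gamma$, the quotient $Z/U$ is uniformly close to $\partial_sU/U=\frac{n-2}2\frac{z-1}{z+1}$. So $Z\ge U$ outside $B_2$. Likewise $\int\Xi$ is close to $\partial_s\int U_{s,0}^p>0$.

On $B_2$ we have $w\to0$ uniformly and $f_k\le Cw^2$. By (15),

$$\int_{B_2}f_k=o(1)\Big(\int Uf_k+\varepsilon_k^{(n-2)/2}\Big).$$

Lemma 6 now yields

$$\mu_k^2\big(-q(H)+o(1)\big)\ge c\Big(\int Uf_k+\varepsilon_k^{(n-2)/2}\Big).\tag{16}$$

If $\mu_k/\varepsilon_k^{d_n+1}\to\infty$ along a subsequence, then $H\in\mathcal N\setminus\{0\}$, and (16) contradicts Proposition 3. So the right side of (16) is $O(\varepsilon_k^{2d_n+2})$. For $n\le25$ this is impossible, since $(n-2)/2<2d_n+2$.

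For $n=26$ we obtain $\int Uf_k\le C\varepsilon_k^{12}$. On each fixed annulus $\{\tau<|y|<r\}$ of the original coordinates, $W/v_k\to0$ uniformly, so eventually $f_k\ge v_k^p/2$. Scale back, let $k\to\infty$, and then let $\tau\to0$. This gives

$$\int_{B_r}|y|^{2-n}u^p\,dy<\infty.$$

By the Green representation, $u$ is bounded on the normal ray from $0$. That ray has finite length, so $u$ is incomplete. Together with (A), this proves part 1. ∎

## 7. The counterexamples

Suppose $h$ is tangential and divisible by $t^2$. Then $e^h$ is in Fermi form and has vanishing normal derivative on $\Gamma$, so its boundary is totally geodesic. For $27\le n\le34$, parts 2 and 3 therefore follow from Proposition 5 and (C), because $n>4\cdot6+2$. By (A), it remains to prove part 2 for $n=26$.

**The metric.** Take $H$ and $\mathbf v$ from Proposition 5, and put $\mathsf S=D_\theta^2\mathcal C(H;\theta_*)$. Shrink the radius $r$ of $\Theta$ so that

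$$|\theta-\theta_*-\mathsf S^{-1}D_\theta\mathcal C(H;\theta)|\le r/2\quad\text{on }\Theta.$$

Let $p_j=2^{-j}\mathbf v$ and $\lambda_j=2^{-j^2}$. Let $\chi$ be a cutoff equal to $1$ on $\{|x|\le1\}$ and supported in $\{|x|<2\}$. Define $g=e^h$ by

$$h=\alpha\,\chi H_6+\alpha\sum_{j\ge1}\chi\big(2^{j+3}(x-p_j)\big)\sum_{d=2}^5\lambda_j^{6-d}H_d(x-p_j).$$

This metric is smooth and has totally geodesic boundary. Fix $\alpha>0$ so small that it is $\eta$-flat.

Since $H_6(x)=H_6(x-p_j)$, the blow-ups at $(p_j,\lambda_j)$ satisfy Lemma 6 with $\mu_j=\alpha\lambda_j^6$ and limit $H$. Let $W_j$ and $c_j$ be the objects of §5, transported back to the original scale, and put $U_j=U_{\lambda_j,p_j}$.

**The fixed-point map.** Let $\epsilon$ be small and $j_0$ large. Let $\mathcal K$ be the set of sequences $(\theta_j,w_j)_{j\ge j_0}$ in $\Theta\times C(\Gamma)$ with

$$|w_j|\le\epsilon U_j,\qquad\int U_j^p|w_j|\le\epsilon\mu_j^2.$$

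This set is convex and closed in the product topology of locally uniform convergence. For an element of $\mathcal K$ put

$$u_j=W_{j,\theta_j}+w_j\asymp U_j,\qquad u=\sum u_j,\qquad V=\frac{u^p-\sum u_j^p}{u}\ge0.$$

Let $(\tilde w_j,c_j')$ solve (13) at the $j$-th bubble, with $b=0$ and

$$f_j=\big(u_j^p-W_j^p-pW_j^{p-1}w_j\big)+Vu_j.$$

Finally set

$$\tilde\theta_j=\theta_j-(n-2)\mu_j^{-2}\,\mathsf S^{-1}\big(c_j(\theta_j)+c_j'\big).$$

**Estimates.** Below, $o(1)$ refers to $j_0\to\infty$ and is uniform in $j$ and on $\mathcal K$. Since $1<p<2$,

$$V\le u^{p-1}\sum_{i\ne l}\frac{u_iu_l}{u^2}\le\sum_{i\ne l}(u_iu_l)^{1/24}\le\overline V:=C\sum_{i\ne l}\frac{(\lambda_i\lambda_l)^{1/4}}{|y-p_i|^{3/4}|y-p_l|^{3/4}}.$$

By scaling, $\|\overline V\|_{L^{24}(\Gamma)}+\|\overline V\|_{L^{26}(\Gamma)}=o(1)$. Since $\dim\Gamma=25$, Hölder's inequality gives $\sup_y\int|y-y'|^{-24}\overline V(y')\,dy'=o(1)$. The triangle inequality gives

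$$|y-y'|^{-24}U_j(y')\le CU_j(y)\big(|y-y'|^{-24}+|y'-p_j|^{-24}\big).$$

Hence $\mathcal G(Vu_j)\le o(1)U_j$.

Next, by Hölder's inequality for sums,

$$U_jVu_j\le U_j(u^p-u_j^p)\le C\sum_{i\ne j}\big(U_j^pU_i+2^iU_jU_i^p\big).$$

The function $U_i^p$ is a multiple of a Poisson kernel, so $\int U_i^pU_j\le C(\lambda_i\lambda_j)^{12}|p_i-p_j|^{-24}$. Also $|p_i-p_j|\ge2^{-i-1}$. Therefore

$$\int U_jVu_j\le C\lambda_j^{12}\sum_{i\ge j_0}2^{25i}\lambda_i^{12}=o(1)\mu_j^2.$$

The other part of $f_j$ lies between $0$ and $C\epsilon U_j^{p-1}|w_j|$. The estimates of §5 now give

$$|\tilde w_j|\le C(\epsilon^2+o(1))U_j,\qquad\int U_j^p|\tilde w_j|+|c_j'|\le C(\epsilon^2+o(1))\mu_j^2.$$

By Lemma 6, $|\tilde\theta_j-\theta_*|\le r/2+C\epsilon^2+o(1)$. Choose $\epsilon$ small and then $j_0$ large. The map $(\theta_j,w_j)\mapsto(\tilde\theta_j,\tilde w_j)$ then sends $\mathcal K$ into itself.

The fixed majorant $\overline V\in L^{26}$ makes the possible $\tilde w_j$ locally equicontinuous for each $j$, so the image is relatively compact. Dominated convergence and uniqueness in (13) show that the map is continuous. The Schauder–Tychonoff theorem gives a fixed point.

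**The solution.** At the fixed point, $c_j+c_j'=0$ for every $j$. Thus $u_j=\mathcal G(u_j^p+Vu_j)$, and summing gives $u=\mathcal G(u^p)$. By the maximum principle, $u\asymp\sum U_j$ on the half-space. So $u$ is locally bounded away from $0$, and by elliptic regularity it is a smooth positive solution of (1).

At the bubble centers,

$$|p_j|^{12}u(p_j)\ge c(2^{-j}/\lambda_j)^{12}\to\infty.$$

On the normal ray from $0$, and on the boundary ray in direction $-\mathbf v$, we have $u\le C\sum\lambda_j^{12}2^{24j}<\infty$. Hence $u$ is incomplete, and $|x|^{12}u$ has lower limit $0$ along $B_1$. This completes the proof of Theorem 1. ∎
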